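\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fact}[1]{\smallskip\noindent{\bf\textsf{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On $K_{s,t}$-bootstrap percolation for $s\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $H$-bootstrap process, a missing edge is added to a graph whenever it completes a copy of $H$. In 2012, Balogh, Bollob\'as and Morris asked for the threshold, at least up to a polylogarithmic factor, at which the $K_{s,t}$-bootstrap process turns the Erd\H{o}s--R\'enyi graph into a complete graph. For $3\le s\le t$, the answer was known only when $t\le(s-2)^2+s$. We determine the threshold up to a constant factor for every $s\ge3$ and every larger $t$. Its order is $n^{-(s+t-2)/(st-2)}$, with exactly three exceptions: for $K_{3,5}$, $K_{3,6}$ and $K_{3,7}$, it is $n^{-1/2}$, $n^{-22/49}$ and $n^{-11/26}$, respectively.\\[3mm]
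\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C80, 60K35.
\end{abstract}

\section{Introduction}

Bootstrap percolation describes the spread of an infection under a local rule, and its basic problem is to decide how dense a random initial infection must be in order to reach everything. In the version studied here, it is the edges of a complete graph that become infected. The rule goes back to the work of Bollob\'as \cite{bol} on weak saturation, and it was first applied to random graphs by Balogh, Bollob\'as and Morris \cite{bbm}.

All our graphs are finite and simple. Let $G$ and $H$ be graphs. The {\sl $H$-bootstrap process} starts from $G$ and, as long as possible, adds a missing edge which completes a new copy of $H$. The final graph $\widehat{G}_H$ does not depend on the order of the additions, and $G$ {\sl percolates} if $\widehat{G}_H$ is complete.

The symbols $\mathrm{O}$, $\Omega$ and $\Theta$ have their usual meaning as $n\to\infty$, and $f\gg g$ means that $f/g\to\infty$. We write $\Gnp$ for the random graph on $n$ vertices whose edges are present independently with probability $p$. An event holds {\sl with high probability} if its probability tends to $1$. The {\sl threshold} $p_c(n;H)$ is the infimum of those $p$ for which $\Gnp$ percolates with probability at least $\frac12$.

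The threshold for $H=K_r$ was found up to a polylogarithmic factor in \cite{bbm}, and asymptotically for $r\ge5$ by Bartha, Kolesnik, Kronenberg and Peled \cite{bkkp}. Problem 5 of \cite{bbm} asks for $p_c(n;K_{s,t})$, at least up to a polylogarithmic factor. Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bmt} gave bounds for $s=2$ and proved that $p_c(n;K_{2,4})=\Theta(n^{-10/13})$. In the {\sl balanced} range $3\le s\le t\le(s-2)^2+s$, the threshold is $n^{-(s+t-2)/(st-2)}$ up to a polylogarithmic factor. This was shown by Bayraktar and Chakraborty \cite{bc} for $t\ge4$, and the results of Bartha and Kolesnik \cite{bk} include $K_{3,3}$ as well. For larger $t$, these two papers give the lower bound $n^{-1/(s-1)+o(1)}$. Recently, Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{kmn} proved that $p_c(n;H)=n^{-1/\rho(H)+o(1)}$ for every $H$. Their parameter $\rho(H)$ is an infimum over the infinite family of graphs from which the process adds a given edge, and its value for unbalanced $K_{s,t}$ with $s\ge3$ remained unknown.

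In this paper, we prove for all $s\ge3$ and $t>(s-2)^2+s$ that
$$p_c(n;K_{s,t})=\Theta\left(n^{-1/\eta(s,t)}\right),\quad\text{where}\quad
\eta(s,t)=\begin{cases}
2, & \text{if } (s,t)=(3,5);\\
49/22, & \text{if } (s,t)=(3,6);\\
26/11, & \text{if } (s,t)=(3,7);\\[1mm]
\dfrac{st-2}{s+t-2}, & \text{otherwise.}
\end{cases}$$
Together with the balanced case, this solves Problem 5 of \cite{bbm} for all $s,t\ge3$.

Our starting point is the main idea of \cite{bmt}. In the $K_{2,t}$-process, two vertices with $t-1$ common neighbors become twins, and twins created at one stage make the next stage cheaper. For $s\ge3$, a set of $s$ vertices with $t-1$ common neighbors behaves like a linear dependency: a vertex adjacent to all but one of its elements becomes adjacent to the last one. The staged construction of \cite{bmt} then produces the three exceptional exponents. For the lower bound, we replace the twin classes by the flats of a vector configuration and represent edges by quadratic monomials. Linear algebra is a classical tool in weak saturation \cite{bbmr, kal}; here the vector space changes as the process runs.

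We close this section with some notation. For a graph $G$ and $X\subseteq V(G)$, let $G[X]$ be the subgraph induced on $X$ and let $e(X)$ be its number of edges. Let $m(G)$ be the maximum of $e(X)/|X|$ over all nonempty $X$. Two disjoint sets are {\sl completely joined} if all edges between them are present.

\section{The upper bound}

From now on, we fix $s\ge3$ and $t>(s-2)^2+s$, and we write $\widehat{G}$ for $\widehat{G}_{K_{s,t}}$. The pairs $(3,5)$, $(3,6)$ and $(3,7)$ are called {\sl exceptional}. Put
$$\alpha=\frac1{\eta(s,t)},\qquad\beta=1-(s-1)\alpha,\qquad\varepsilon=s\alpha-1=\alpha-\beta,\qquad\gamma=(t-1)\varepsilon.$$
Then $\varepsilon>0$ and $\beta\ge0$, with $\beta=0$ only for $(3,5)$. For a set $X$ of vertices of a graph, let
$$\delta(X)=|X|-\alpha e(X).$$
In this section, we show that $p_c(n;K_{s,t})=\mathrm{O}(n^{-\alpha})$. We use two classical results.

\begin{theorem}\label{small}
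{\rm(Bollob\'as \cite{bo})} If $H$ is a fixed graph with at least one edge and $p\gg n^{-1/m(H)}$, then $\Gnp$ contains $H$ with high probability.
\end{theorem}

\begin{theorem}\label{kst}
{\rm(K\H{o}v\'ari, S\'os and Tur\'an \cite{kst})} For fixed $r$, a graph on $n$ vertices without a copy of $K_{r,r}$ has $\mathrm{O}(n^{2-1/r})$ edges.
\end{theorem}

The next lemma, which extends the twin lemma of \cite{bmt}, restates the rule of the process.

\begin{lemma}\label{twin}
Let $S$ be a set of $s$ vertices with at least $t-1$ common neighbors in $\widehat{G}$. If $y\notin S$ is adjacent in $\widehat{G}$ to $s-1$ vertices of $S$, then it is adjacent in $\widehat{G}$ to all of $S$.
\end{lemma}

\begin{lemma}\label{spread}
Let $p\gg n^{-1/(s-1)}$, and let $G$ be obtained from $\Gnp$ by adding the edges of a fixed copy of $K_{t-1,t-1}$. Then $G$ percolates with high probability.
\end{lemma}

\begin{proof}
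Suppose that $A$ and $B$ are completely joined in $\widehat{G}$ and have size at least $t-1$. By Lemma \ref{twin}, any other vertex with $s-1$ neighbors in $A$ can be added to $B$ without losing this property, and vice versa.

Let $A_0,B_0$ be the parts of the given copy, let $k_i=2^i(t-1)$, and let $I$ be the first index with $k_I\ge n^{2/3}$. Outside $A_0\cup B_0$, fix disjoint sets $P_i,Q_i$ of size $\lfloor n/(8(i+1)^2)\rfloor$ for $0\le i<I$. The set $R$ of remaining vertices has size at least $n/2$. Given $A_i,B_i$ of size $k_i$, we look for a set $B_{i+1}$ of $k_{i+1}$ vertices of $P_i$, each with $s-1$ neighbors in $A_i$, and for a set $A_{i+1}$ of $k_{i+1}$ vertices of $Q_i$, each with $s-1$ neighbors in $B_i$. In both cases, the number of candidates is binomial with mean
$$\mu_i=\Omega\left((i+1)^{-2}\min\left\{n,\ np^{s-1}k_i^{s-1}\right\}\right).$$
As $s\ge3$, we have $\mu_i/k_i\to\infty$ uniformly in $i<I$. By Chebyshev's inequality, the construction fails with probability $\mathrm{O}(\sum_i1/\mu_i)=o(1)$. If it succeeds, then $A=\bigcup_iA_i$ and $B=\bigcup_iB_i$ are completely joined in $\widehat{G}$.

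No edge meeting $R$ has been examined, and $k_Ip\ge n^{1/6}$. So, with high probability, every vertex of $R$ has $s-1$ neighbors in each of $A$ and $B$, and every vertex outside $R$ has $s-1$ neighbors in $R$. Given two vertices of $R$, we may add one to $A$ and the other to $B$. Hence $R$ is a clique of $\widehat{G}$. By Lemma \ref{twin}, all other vertices join this clique one after another.
\end{proof}

It remains to create a copy of $K_{t-1,t-1}$. For the exceptional pairs, we use a graph modeled on the staged construction in \cite{bmt}.

\begin{definition}
For $t\in\{5,6,7\}$, the graph $\mathcal{H}_t$ is built on the disjoint sets $A=\{u,u',u_1,\ldots,u_{t-4}\}$ and $B=\{v,v',v_1,\ldots,v_{t-3}\}$ as follows. Join $u$ and $u'$ to all of $B$. For each $i$, add $t-1$ new vertices with neighborhood $\{u,u',u_i\}$. For each $j$, add one new vertex $w_j$ with neighborhood $\{v,v',v_j\}$.
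\end{definition}

\begin{lemma}\label{seed}
Let $(s,t)$ be exceptional. Then $m(\mathcal{H}_t)=\eta(3,t)$ and $\widehat{\mathcal{H}}_t$ contains $K_{t-1,t-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{twin} applied to the triples $\{u,u',u_i\}$, the sets $A$ and $B$ become completely joined. Then $\{v,v',v_j\}$ has the $t-1$ common neighbors $A\cup\{w_j\}$, so $w_1$ becomes adjacent to every $v_j$. Thus $A\cup\{w_1\}$ and $B$ span a copy of $K_{t-1,t-1}$.

The graph $\mathcal{H}_t$ has $t^2-2t-2$ vertices and $3t^2-10t+1$ edges, and so its density is $\eta(3,t)$. We must show that $\delta(X)\ge0$ for every vertex set $X$. Let $k=|X\cap B|$. A vertex of $X\setminus(A\cup B)$, together with its edges, contributes $-\varepsilon$ to $\delta(X)$ if its three neighbors are in $X$, and at least $\beta\ge0$ otherwise. If $\{u,u'\}\not\subseteq X$, this gives $\delta(X)\ge k(1-\alpha-\varepsilon)\ge0$. Otherwise, as $\gamma>1$,
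$$\delta(X)\ge2-(t-4)(\gamma-1)+k\beta-\varepsilon\max\{k-2,0\}.$$
The right hand side is concave in $k$, positive at $k=0$ and zero at $k=t-1$.
\end{proof}

For the other pairs, we use a variant of the ladders of \cite{bbm} in which all the added edges share a vertex.

\begin{lemma}\label{ladder}
Let $(s,t)$ be nonexceptional. There is a constant $K$ such that, for $p=Kn^{-\alpha}$, $G\sim\Gnp$ and large $n$, the graph $\widehat{G}$ contains $K_{t-1,t-1}$ with probability at least $\frac13$.
\end{lemma}

\begin{proof}
Fix two vertices $x,y$. It suffices to show that $xy\in E(\widehat{G})$ with probability at least $\frac12$. Indeed, $\widehat{G}$ then has at least $\frac14\binom n2$ edges with probability at least $\frac13$, and Theorem \ref{kst} applies.

Split the vertices other than $y$ into three nearly equal parts $P,Q,R$ with $x\in Q$. With high probability, $y$ has a set $A$ of $m=\lfloor np/10\rfloor$ neighbors in $R$. Declare $x$ {\sl reached}, and repeat the following at most $\lceil1/p\rceil$ times, as long as some reached vertex $w$ is untreated. Expose the edges from $w$ to the unused part of $P$, and choose a set $P_w$ of $m$ neighbors there, which now count as used. Split the unreached part of $Q$ into two nearly equal halves. Expose the edges from $P_w$ to $A$ and to these halves. In each half, look for a vertex $w'$ such that $Z\cup\{w'\}$ is completely joined to $T$ for some $Z\subseteq A$ and $T\subseteq P_w$ with $|Z|=s-2$ and $|T|=t-1$. If $P_w$ and both vertices are found, declare these two vertices reached. No pair is exposed twice. Applying Lemma \ref{twin} to $Z\cup\{w,w'\}$, we see that $yw'\in E(\widehat{G})$ implies $yw\in E(\widehat{G})$.

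At least $n/5$ vertices of $P$ remain unused, so each round finds $P_w$ with probability $1-o(1)$. Only $o(n)$ vertices are ever reached. The number of triples $(w',Z,T)$ for a given half therefore has mean
$$\mu=\Theta\left(n(np)^{s+t-3}p^{(s-1)(t-1)}\right)=\Theta\left(K^{st-2}\right),$$
where the implied constants do not depend on $K$. The expected number of partial configurations with $i\le1$ vertices in $Q$, $j\le s-2$ vertices in $A$ and $k\le t-1$ vertices in $P_w$ has order $n^{f(i,j,k)}$, where
$$f(i,j,k)=i+(1-\alpha)(j+k)-\alpha(i+j)k.$$
Let $i+j\ge1$. Then $f(i,j,0)>0$. Since $\alpha(t-1)>1$, the function $f(i,j,t-1)$ is strictly decreasing in $i$ and $j$, and $f(1,s-2,t-1)=0$. By linearity in $k$, we get $f>0$ for every proper partial configuration with an edge. Hence the variance of the number of triples is at most $\mu+o(1)$. For large $K$, each round thus succeeds with conditional probability at least $\frac9{10}$.

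A branching process with two children with probability $\frac9{10}$, and none otherwise, survives with probability $\frac89$. So we reach at least $1/p$ vertices with probability at least $\frac89-o(1)$. Finally, expose the edges from $y$ to $Q$. With probability at least $\frac89(1-1/\mathrm{e})-o(1)>\frac12$, some reached vertex is adjacent to $y$, and then $xy\in E(\widehat{G})$.
\end{proof}

\begin{theorem}\label{upper}
For fixed $s\ge3$ and $t>(s-2)^2+s$,
$$p_c(n;K_{s,t})=\mathrm{O}\left(n^{-1/\eta(s,t)}\right).$$
\end{theorem}

\begin{proof}
Let $p\gg n^{-\alpha}$. We may assume that $\Gnp$ contains two independent copies $G_1,G_2$ of $\mathbb{G}(n,p/2)$. With high probability, $\widehat{G}_1$ contains $K_{t-1,t-1}$. For exceptional pairs, this follows from Theorem \ref{small} and Lemma \ref{seed}. For the others, apply Lemma \ref{ladder} to a growing number of independent random subgraphs of $G_1$. Since $\alpha\le1/(s-1)$, Lemma \ref{spread} applies to $G_2$, and so $\Gnp$ percolates with high probability.
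\end{proof}

\section{The lower bound}

In this section, we prove the matching lower bound. We define a potential which equals $\delta$ at the start of the process and can be kept from increasing when the process is run backwards. It will show that the part of the graph responsible for an added edge is dense and close to having bounded treewidth.

We need three more constants $C$, $g$ and $\sigma$. For $s\ge4$, let $C=1$, $g=(s-1)(1-2\alpha)$, $\sigma=\varepsilon$ and $q=st-2$; note that $\alpha<\frac13$ in this case. For $s=3$, they are given by the following table. In all cases, $q$ is a common denominator of our constants.
$$\begin{array}{c|c|cccc|ccc}
t&q&q\alpha&q\beta&q\varepsilon&q\gamma&qg&q\sigma&C\\ \hline
5&2&1&0&1&4&1&1&1\\
6&49&22&5&17&85&12&24&2\\
7&26&11&4&7&42&3&13&3\\
\ge8&3t-2&t+1&t-4&5&5t-5&2t-10&7&3
\end{array}$$
Direct substitution gives
\begin{equation}\label{p1}
g+\sigma=\gamma-1\ge(s-2)(1-\alpha),
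\end{equation}
where the inequality is strict exactly for the exceptional pairs, and
\begin{equation}\label{p2}
(\varepsilon-g)C<\sigma,\qquad\varepsilon C-(s-1)\beta\le\sigma.
\end{equation}
Moreover, $g>(s-2)\beta$ except for $(3,7)$, and $g\ge\varepsilon$ except for $(3,6)$ and $(3,7)$. Let $\ell=\lceil(s-1)(1+1/g)\rceil$.

\begin{definition}\label{der}
A {\sl derivation} on a graph $G$ maintains a graph $\Gamma$, initially $G$, and a list of {\sl blocks} $(S_1,T_1),(S_2,T_2),\ldots$, initially empty. We refer to blocks by their indices and say that $h$ {\sl lies in} $X$ if $S_h\subseteq X$. An $s$-set is {\sl covered} if it is contained in a set $Z$ with $|Z|\le\ell$ in which at least $|Z|-s+1$ blocks lie. Each step is of one of two kinds.
\begin{itemize}
\item A {\sl block step} appends a pair $(S,T)$ to the list, where $S$ is an uncovered $s$-set and $T$ is a $(t-1)$-set completely joined to $S$ in $\Gamma$.
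\item An {\sl edge step} adds a new edge $xy$ to $\Gamma$, where $x$ belongs to a covered $s$-set $S$ and $y\notin S$ is adjacent to all of $S\setminus\{x\}$.
\end{itemize}
\end{definition}

A run of the $K_{s,t}$-process yields a derivation. Indeed, if $xy$ completes a copy of $K_{s,t}$ with parts $S\ni x$ and $T\cup\{y\}$, we first append $(S,T)$ unless $S$ is already covered, and then we add $xy$.

We attach vector spaces $U_0,U_1,\ldots$ to a derivation, where $U_h$ is current while the list has $h$ blocks. Let $U_0$ be the real space with basis $V(G)$. Each $U_h$ will be a quotient of $U_0$, so that vertices are vectors in it. For a vertex set $X$, let $\spn X$ be its span, let $\dim X=\dim\spn X$ and $\nu(X)=|X|-\dim X$, and let $\cl(X)$ be the set of vertices in $\spn X$. We call $X$ {\sl independent} if $\nu(X)=0$ and a {\sl flat} if $\cl(X)=X$. These notions refer to the current space unless another is named.

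\begin{definition}\label{good}
Suppose that $U_{h-1}$ is defined. Computing in $U_{h-1}$, put $d_h=\dim T_h$ and $\kappa_h=t-1-d_h$, and call $i<h$ a {\sl parent} of $h$ if $i$ lies in $\cl(T_h)$. Two blocks are {\sl related} if one is a parent of the other. The block $h$ is {\sl good} if $S_h$ is independent in $U_{h-1}$, $\kappa_h\le C$ and, when $s=3$, no two parents of $h$ are related.

If $h$ is good, choose $r_h\in U_0$ supported on $S_h$ such that, in $U_{h-1}$, we have $r_h\in\spn X$ only if $S_h\subseteq\cl(X)$. This is possible since only finitely many proper subspaces of $\spn{S_h}$ must be avoided. Let $U_h$ be the quotient of $U_{h-1}$ by $r_h$.
\end{definition}

Until Theorem \ref{structure}, we consider only moments at which all blocks on the list are good.

\begin{lemma}\label{flats}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] A flat is also a flat at all earlier moments.
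\item[{\rm(ii)}] Every set of at most $s-1$ vertices is independent.
\item[{\rm(iii)}] Exactly $\nu(F)$ blocks lie in a flat $F$, and their vectors $r_h$ form a basis of the linear dependencies on $F$. In particular, $h$ has at least $\kappa_h$ parents.
\item[{\rm(iv)}] If $S$ is covered by means of $Z$, then $\dim S=s-1$ and $Z\subseteq\cl(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Dependencies persist in quotients, which gives (i). On passing from $U_{h-1}$ to $U_h$, the dimension of $X$ drops by one if $S_h\subseteq\cl(X)$ in $U_{h-1}$, and it is unchanged otherwise. As $S_h$ has dimension $s$ in $U_{h-1}$, we obtain (ii). The vectors $r_h$ are linearly independent, so (iii) follows by induction using (i). In (iv), we have $\nu(Z)\ge|Z|-s+1$, and (ii) gives $\dim S=\dim Z=s-1$.
\end{proof}

For a vertex set $Y$, let $\mathcal{E}(Y)$ be the span of the products $xy$ over the edges of $\Gamma[Y]$, taken in the symmetric square of the current space. For $X\subseteq Y$, put
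$$\omega_Y(X)=\dim X-\alpha\dim\left(\mathcal{E}(Y)\cap\Sym^2\spn X\right),\qquad\omega(Y)=\omega_Y(Y).$$
Thus $\omega_Y(X)\le\omega(X)$, and $\omega_Y(X)$ depends on $X$ only through $\spn X$. Given $Y$, we say that a vertex $z$ {\sl sees} a set $N$ if $z\spn N\subseteq\mathcal{E}(Y)$. If $z\in Y\setminus\cl(X)$ sees $N\subseteq X$, then
\begin{equation}\label{grow}
\omega_Y(X\cup\{z\})\le\omega_Y(X)+1-\alpha\dim N,
\end{equation}
because $z\spn N$ meets $\Sym^2\spn X$ only in zero. For $N=S_h$, the increase is at most $\beta$.

A flat $F$ is {\sl complete} if $T_h\subseteq F$ for every block $h$ lying in $F$. The parents of such a block also lie in $F$. The {\sl potential} of a complete flat is
$$\Phi(F)=\omega(F)-\sum_{h\,:\,S_h\subseteq F}(\alpha d_h-1).$$
At the start of the derivation, every set $F$ is a complete flat and $\Phi(F)=\delta(F)$, computed in $G$.

\begin{lemma}\label{blockstep}
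A flat $F$ which is complete after a block step is complete before it, and its potential before the step is at most its potential after the step.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{flats}(i). Let $h$ be the new block. If $S_h\not\subseteq F$, then the quotient map is injective on $\spn F$ and nothing changes. Otherwise, $\dim F$ drops by one and the term $\alpha d_h-1$ enters the sum. Also, the old space $\mathcal{E}(F)$ contains the $d_h$-dimensional subspace $r_h\spn{T_h}$, which is mapped to zero. So $\Phi(F)$ changes by at least $-1+\alpha d_h-(\alpha d_h-1)=0$.
\end{proof}

To undo an edge step, we may have to enlarge the flat. Let $F$ be a complete flat, possibly empty, and let $F_0\supseteq F$ be a flat. Starting from $X=F_0$, repeatedly choose an untreated block $h$ which lies in $X$ but not in $F$, and {\sl treat} it by replacing $X$ with $\cl(X\cup T_h)$. We end with a complete flat $F'$, called a {\sl completion} of $(F,F_0)$.

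Let $\cC$ be the set of treated blocks. Let $a_h$ and $b_h$ be the increases of $\dim X$ and $\nu(X)$ when $h$ is treated, and let $a_0=\dim F_0-\dim F$ and $b_0=\nu(F_0)-\nu(F)$. Put
$$\xi_h=\alpha d_h-1-\beta a_h+g(b_h-1),\qquad\Lambda=gb_0+\sum_{h\in\cC}\xi_h.$$
By Lemma \ref{flats}(iii), $|\cC|=b_0+\sum_{h\in\cC}b_h$, and therefore
\begin{equation}\label{exact}
\Phi(F)-\Phi(F')=\Lambda+\beta\sum_{h\in\cC}a_h-\omega(F')+\omega(F).
\end{equation}
We write $\omega'$ for $\omega_{F'}$ and always apply \eqref{grow} with $Y=F'$. Every vertex of $T_h$ sees $S_h$, so $\omega(F')\le\omega'(F_0)+\beta\sum_{h\in\cC}a_h$. Hence
\begin{equation}\label{gain}
\Phi(F)-\Phi(F')\ge\Lambda-\omega'(F_0)+\omega(F).
\end{equation}
Finally, let $T_h'$ be the part of $T_h$ that is in $X$ just before $h$ is treated. Put $d_h'=\dim T_h'$ and $\kappa_h'=\nu(T_h')$, both computed in $U_{h-1}$.

\begin{lemma}\label{completion}
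Every $h\in\cC$ satisfies $a_h\le d_h-d_h'$, $b_h\ge\kappa_h-\kappa_h'$ and
\begin{equation}\label{xi}
\xi_h\ge\sigma-\varepsilon\kappa_h+\beta d_h'+gb_h\ge\sigma\left(1-\frac{\kappa_h}C\right)\ge0.
\end{equation}
If $\xi_h=0$, then $b_h=0$. Furthermore, if $a_0\le s+t$, then
\begin{equation}\label{size}
|F'\setminus F|\le M_0\big(s+t+1+\Phi(F)-\Phi(F')\big),
\end{equation}
where $M_0$ depends only on $s$ and $t$.
\end{lemma}

\begin{proof}
In $U_{h-1}$, and so in the current space, $T_h$ is spanned by $T_h'$ and $d_h-d_h'$ further vertices. Thus $a_h\le d_h-d_h'$. Since $a_h+b_h\ge|T_h\setminus T_h'|$, we get $b_h\ge\kappa_h-\kappa_h'$. The first inequality in \eqref{xi} follows from the bound on $a_h$ and \eqref{p1}.

If $\kappa_h'=0$, then the middle expression $\sigma-\varepsilon\kappa_h+\beta d_h'+gb_h$ is at least $\sigma-(\varepsilon-g)\kappa_h$. By \eqref{p2}, this is positive and at least $\sigma(1-\kappa_h/C)$. If $\kappa_h'\ge1$, then $d_h'\ge s-1$, and \eqref{p2} gives $\varepsilon\kappa_h-(s-1)\beta\le\sigma\kappa_h/C$. So the middle expression is at least $\sigma(1-\kappa_h/C)+gb_h$. This proves \eqref{xi} and shows that $\xi_h>0$ whenever $b_h>0$.

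The number $\xi_h$ is a multiple of $1/q$ and is at least $gb_h-\varepsilon C$. It follows that $\xi_h\ge\theta b_h$ for a constant $\theta\in(0,g]$, and so $\Lambda\ge\theta|\cC|$. Now \eqref{size} follows from $|F'\setminus F|\le a_0+t|\cC|$ and from $\Lambda\le a_0+\Phi(F)-\Phi(F')$, which holds by \eqref{gain}.
\end{proof}

A {\sl dense flat} is a completion $F'$ of a pair $(\varnothing,F_0)$ such that $1\le\dim F_0\le s+t$ and $\Phi(F')\le0$. The exceptional exponents are forced by part (i) of the next lemma.

\begin{lemma}\label{obstruction}
Suppose that there is no dense flat at the current moment.
\begin{itemize}
\item[{\rm(i)}] If $(s,t)$ is exceptional, then every set of $t-1$ vertices has dimension at least $3$.
\item[{\rm(ii)}] If the next step is a block step, then its block is good.
\end{itemize}
\end{lemma}

\begin{proof}
All completions in this proof have $F=\varnothing$. Thus $b_0=\nu(F_0)$, the set $\cC$ is closed under taking parents, and \eqref{gain} and our assumption give
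\begin{equation}\label{positive}
\omega'(F_0)-\Lambda>0.
\end{equation}
We begin with two lower estimates for the terms of $\Lambda$. The words `earliest' and `latest' refer to the indices of the blocks.

\fact{Fact 1.} The earliest block $h$ of $\cC$ has $\xi_h\ge\sigma$. If $s=3$, then the sum of $\xi_h$ over the $m$ earliest blocks of $\cC$ is at least $\sigma(m-\lfloor m^2/4\rfloor/C)$.

By Lemma \ref{flats}(iii), the sum of $\kappa_h$ over the $m$ earliest blocks is at most the number of related pairs among them. For $s=3$, the graph of related pairs has no triangle, since all blocks are good. The fact follows from Mantel's theorem and \eqref{xi}.

\fact{Fact 2.} Let $s=3$, and let $Q\subseteq F_0$ be a flat with $\nu(Q)\ge C+1$ in which no two related blocks lie. If the latest block $j$ lying in $Q$ is treated first, then
$$\Lambda\ge g\nu(Q)+(C+1)\sigma-C\max\{\varepsilon-g,0\}.$$

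At least $\kappa_j'$ parents of $j$ lie in the closure of $T_j'$ in $U_{j-1}$. They lie in $F_0$ but not in $Q$, so $b_0\ge\nu(Q)+\kappa_j'$. Lemma \ref{completion} gives $\xi_j+g\kappa_j'\ge\sigma-(\varepsilon-g)\kappa_j$. It remains to show that the blocks of $\cC$ earlier than $j$ contribute at least $C\sigma$. If there are at least $2C-1$ of them, use Fact 1 with $m=2C-1$. Otherwise, since $C\le3$ and they include $C$ pairwise unrelated blocks, there are either $C$ of them with no related pair, or $C+1$ of them with at most $C$ related pairs. In both cases, \eqref{xi} gives the required sum.

\smallskip
To prove (i), suppose that $Q$ is a flat of dimension $2$ with at least $t-1$ vertices. Then $\nu(Q)\ge t-3=C+1$. Take $F_0=Q$. If no two related blocks lie in $Q$, then Fact 2 and the table give
$$\Lambda\ge(C+1)(g+\sigma)-C(\varepsilon-g)=2\ge\omega'(F_0).$$
If two related blocks lie in $Q$, then each of them spans $\spn Q$, and so $\Sym^2\spn Q\subseteq\mathcal{E}(F')$. Hence $\omega'(F_0)=2-3\alpha<(C+1)g+\sigma\le\Lambda$. Both cases contradict \eqref{positive}.

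To prove (ii), let $(S,T)$ be the next block. Suppose that $S$ is dependent, and take $F_0=\cl(S)$. Then $\dim F_0=s-1$, and $|F_0|-s+1$ blocks lie in $F_0$. As $S$ is not covered, $|F_0|>\ell$. So $\Lambda\ge g\nu(F_0)\ge s-1$, contrary to \eqref{positive}. Thus $S$ is independent.

Now take $F_0=\cl(S\cup T)$, and put $Q=\cl(T)$, $d=\dim T$, $\kappa=t-1-d$ and $i=\dim(\spn S\cap\spn T)$. The products of elements of $\spn S$ with elements of $\spn T$ span a subspace of $\mathcal{E}(F')$ of dimension $sd-\binom i2$. Therefore,
\begin{equation}\label{start}
\omega'(F_0)\le s-\varepsilon d-i+\alpha\binom i2\le s-\gamma+\varepsilon\kappa.
\end{equation}
If $s\ge4$ and $\kappa\ge2$, then $\Lambda\ge g\kappa+\sigma$ and
$$\omega'(F_0)-\Lambda\le s-\gamma-2(g-\varepsilon)-\sigma=(s-1)(6\alpha-2)<0.$$
This contradiction proves (ii) for $s\ge4$.

Let $s=3$, and suppose that two related blocks lie in $Q$. Then the final bound in \eqref{start} can be lowered by $1$. This is clear if $i\ge1$. If $i=0$, the product of the spans of the two blocks supplies at least three further dimensions of $\mathcal{E}(F')$ inside $\Sym^2\spn T$, and $3\alpha>1$. With $b=\max\{2,\kappa\}\le b_0$, we obtain
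$$\omega'(F_0)-\Lambda\le2-\gamma+(\varepsilon-g)b-\sum_{h\in\cC}\xi_h.$$
For $t\le7$, part (i) gives $\kappa\le C$. Using $\sum\xi_h\ge\sigma$, we find that the right hand side is at most $-1/q$ for $t=5,6$, and at most $(24-3t)/q$ for $t\ge8$. For $t=7$, Fact 1 with $m=b$ bounds it by $(18-\frac{65}3)/q$ if $b=2$ and by $(22-\frac{91}3)/q$ if $b=3$. Each of these bounds contradicts \eqref{positive}. So no two parents of the new block are related.

It remains to exclude $\kappa\ge4$ for $s=3$ and $t\ge8$. In that case, Fact 2 and \eqref{start} yield
$$\omega'(F_0)-\Lambda\le3-\gamma-4(g-\varepsilon)-4\sigma=\frac{31-4t}q<0,$$
again a contradiction.
\end{proof}

\begin{lemma}\label{edgestep}
Consider an edge step which adds $xy$ by means of $S$, and suppose that there is no dense flat just before it. Let $F$ be a complete flat with $x,y\in F$ and $S\not\subseteq F$. Then there is a complete flat $F'\supseteq F\cup S$ for which, just after the step, \eqref{size} and one of the following statements hold.
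\begin{itemize}
\item[{\rm(i)}] $\Phi(F')\le\Phi(F)-1/q$.
\item[{\rm(ii)}] $\Phi(F')=\Phi(F)$, $|F'\setminus F|=s+t-2$, and $\Gamma$ has no edge between $F'\setminus F$ and $F\setminus\{x,y\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{flats}, there is a dependency on $S$ involving $x$, and hence a block $j$ with $x\in S_j\subseteq\cl(S)$. We have $\spn{S_j}=\spn S$, so $j$ does not lie in $F$. Let $F_0=\cl(F\cup S)$, and let $F'$ be a completion of $(F,F_0)$ in which $j$ is treated first. Then $b_0\ge1$ and, since $x\in F$, we have $1\le a_0\le s-2$. Thus \eqref{size} holds. Put $\Delta=\Phi(F)-\Phi(F')$. As $\Delta$ is a multiple of $1/q$, we may assume that $\Delta\le0$, and we must prove (ii).

\fact{Case 1.} Some $h\in\cC$ has $\kappa_h=0$.

Here $\xi_h\ge\sigma$. Every vertex of $S$ sees $\{y\}$, so \eqref{grow}, \eqref{gain} and \eqref{p1} give
$$\Delta\ge\Lambda-(1-\alpha)a_0\ge g+\sigma-(s-2)(1-\alpha)\ge0.$$
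Equality holds throughout. So the pair $(s,t)$ is not exceptional, $a_0=s-2$, $b_0=1$ and $\xi_h=\sigma$, while all other $i\in\cC$ have $\xi_i=0$ and hence $b_i=0$. If $h\ne j$, then $b_0=1$ and $b_j=0$ would force $\cC=\{j\}$, which is absurd. Thus $h=j$. From $\xi_j=\sigma+\beta(t-1-a_j)+gb_j$ and $\beta>0$, we get $a_j=t-1$ and $b_j=0$. Also, $a_0=s-2$ implies that $\cl(S)\cap F=\{x\}$. Consequently, $F'\setminus F=(S\setminus\{x\})\cup T_j$, and this set has $s+t-2$ elements.

Suppose that $z\in F'\setminus F$ is adjacent to $w\in F\setminus\{x,y\}$. If $z\in S$, then $z$ sees $\{y,w\}$, and we may add it first when applying \eqref{grow}. If $z\in T_j$, then $z$ raises the dimension when it is added, and it sees the $s$-dimensional set $S_j\cup\{w\}$. Either way, our bound on $\Delta$ improves by $\alpha$, a contradiction. So (ii) holds.

\fact{Case 2.} Every $h\in\cC$ has $\kappa_h\ge1$.

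We show that this case cannot occur. Every block of $\cC$ has a parent. So there is a sequence $j=j_0>j_1>\cdots>j_k$, each term being a parent of the preceding one, such that $j_0,\ldots,j_{k-1}\in\cC$ and $j_k$ lies in $F$. Each vertex of $S_{j_i}$ sees $S_{j_{i+1}}$. Build $F'$ from $F$ by adding $S_{j_{k-1}},\ldots,S_{j_0}$ in this order, then the rest of $F_0$, and then the remaining vertices in the order of the completion. Every vertex which raises the dimension sees some $S_h$ that is already present. By \eqref{grow} and \eqref{exact},
\begin{equation}\label{chain}
\Delta\ge\Lambda-\beta a_0.
\end{equation}
This is positive if $g>(s-2)\beta$. Hence $(s,t)=(3,7)$ and $a_0=1$. Now \eqref{chain} forces $b_0=1$ and $\sum_{h\in\cC}\xi_h\le\frac1{26}$. By \eqref{xi}, we have $\kappa_j=3$, and so $d_j=3$.

Assume first that $\kappa_j'\ge1$. Then $d_j'\ge2$ and $26\xi_j\ge-8+4d_j'+3(3-\kappa_j')$, whence $d_j'=2$ and $|T_j'|=5$. Some parent of $j$ lies in $\cl(T_j')$ and spans it. This parent lies in $F_0$, and hence in $F$, since $b_0=1$. Thus $T_j'\subseteq F$. Moreover, $y\notin T_j$, because $x$ was adjacent to all of $T_j$ before $xy$ was added. By Lemma \ref{obstruction}(i), $\dim(T_j'\cup\{y\})\ge3$. A vertex of $S_j\setminus F$ sees this set, so \eqref{grow} and \eqref{gain} give $\Delta\ge\Lambda+3\alpha-1>0$, a contradiction.

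Assume next that $\kappa_j'=0$. Then $a_j\le3\le b_j$ and $26\xi_j=4-4a_j+3b_j$. It follows that $a_j=b_j=3$ and $\xi_j=\frac1{26}$. All other $h\in\cC$ have $\xi_h=b_h=0$, and so $|\cC|=4$. Since $a_j=d_j$, we have $\spn{T_j}\cap\spn{F_0}=0$. Therefore, no parent of $j$ lies in $F_0$, and $\cC$ consists of $j$ and three parents of $j$. Taking $j_1$ to be the earliest of them, we get a sequence as above with $k=2$. After $S_{j_1}$ has been added, a vertex of $S_j\setminus F$ still raises the dimension, and it sees the three-dimensional set $S_{j_1}\cup\{y\}$. So \eqref{chain} improves to $\Delta\ge\Lambda-\beta+\alpha>0$, a final contradiction.
\end{proof}

We now adapt the witness sets of \cite{bbm} to arbitrary derivations. For every edge step, fix the sets $S$ and $Z$ of Definition \ref{der}, together with $|Z|-s+1$ earlier blocks lying in $Z$. The {\sl prerequisites} of the step are these block steps and the steps which added edges between $y$ and $S\setminus\{x\}$. The prerequisites of a block step $(S,T)$ are the steps which added edges between $S$ and $T$. Given an added edge $f$, retain only its step and all iterated prerequisites of that step. Let $W(f)$ be the union of the sets $Z\cup\{y\}$ and $S\cup T$ over the retained steps. These steps form a derivation on $G[W(f)]$, since discarding blocks cannot make a set covered.

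Given a constant $M$, call $X\subseteq V(G)$ {\sl tame} if deleting at most $M(3-\delta(X))$ vertices from $G[X]$ leaves a graph of treewidth less than $s+t$. The principle that a witness differs from a tree-like graph only in proportion to its excess of edges was used for cliques in \cite{bkkp}.

\begin{theorem}\label{structure}
There is a constant $M=M(s,t)$ such that, for every edge $f$ added in a derivation, either $W(f)$ has a nonempty tame subset $X$ with $\delta(X)\le0$, or $W(f)$ is tame and $\delta(W(f))\le2-\alpha$.
\end{theorem}

\begin{proof}
Run the retained steps on $G[W(f)]$, and stop as soon as there is a dense flat. By Lemma \ref{obstruction}(ii), all blocks up to that moment are good. If a dense flat appears, call it $F^*$. Otherwise, we reach the end of the derivation, and we let $F^*$ be a completion of $(\varnothing,\cl(f))$. In this case, $\Phi(F^*)\le2-\alpha$ by \eqref{gain}.

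Starting with $F=D=F^*$, undo the steps in reverse order. Before undoing an edge step with $x,y\in F$ and $S\not\subseteq F$, replace $F$ by the flat $F'$ of Lemma \ref{edgestep}. If alternative (i) of that lemma holds, put the new vertices into $D$ as well. Removing $xy$ now leaves $\mathcal{E}(F)$ unchanged: if $x,y\in F$, then $S\subseteq F$ and $x\in\spn{S\setminus\{x\}}$. Together with Lemma \ref{blockstep}, this shows that $\Phi(F)$ never increases. We arrive at a set $X\supseteq F^*$ with $\delta(X)\le\Phi(F^*)\le2$.

By \eqref{size}, $|F^*|\le M_0(s+t+1-\delta(X))$, and each later addition to $D$ has size at most a constant times the corresponding decrease of $\Phi$. Hence $|D|\le M(3-\delta(X))$ for a suitable $M$. The graph $\Gamma[F\setminus D]$ always has treewidth less than $s+t$. Indeed, it changes only by losing edges and, under alternative (ii), by having a graph on at most $s+t$ vertices glued to it along the clique $\{x,y\}\setminus D$. So $X$ is tame.

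If $F^*$ is dense, then $\delta(X)\le0$ and we are done. Otherwise, note that whenever we undo an edge step with both ends in $F$, the enlarged flat contains $Z$ by Lemma \ref{flats}(iv), and it contains $T_h$ for all blocks $h$ lying in $Z$. Since $f\subseteq F^*$, backward induction shows that this happens for every retained edge step. Thus $X=W(f)$.
\end{proof}

We count tame sets with the following special case of a result on minor-closed classes.

\begin{theorem}\label{count}
{\rm(Norine, Seymour, Thomas and Wollan \cite{nstw})} For every $w$, there is a constant $A$ such that, for all $k$, at most $A^kk!$ graphs on $k$ labeled vertices have treewidth at most $w$.
\end{theorem}

\begin{theorem}\label{lower}
For fixed $s\ge3$ and $t>(s-2)^2+s$,
$$p_c(n;K_{s,t})=\Omega\left(n^{-1/\eta(s,t)}\right).$$
\end{theorem}

\begin{proof}
Let $G\sim\Gnp$ with $p=cn^{-\alpha}$, where $c>0$ is a small constant, and take a derivation which produces $\widehat{G}$. Each $W(f)$ is the union of a set of bounded size and a bounded number of sets $W(f')$ for earlier edges $f'$. So there is a constant $M_1$ such that, for every $L\ge1$, if some $W(f)$ has at least $L$ vertices, then the first such set has at most $M_1L$ vertices. This is the Aizenman--Lebowitz property \cite{al}, used here as in \cite{bbm}. Let $L=(\log_2n)/(MM_1)$.

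Fix $k\le M_1L$ and $m$ with $\lambda=k-\alpha m\le2$. To specify a tame graph, we choose the deleted vertices, the graph on the other vertices, and the edges meeting the deleted vertices. By Theorem \ref{count}, the expected number of tame sets with $k$ vertices and $m$ edges is at most
$$\binom nk2^kA^kk!\,2^{kM(3-\lambda)}p^m\le\left(2A8^M\right)^kc^m\left(n2^{-kM}\right)^{\lambda}.$$
Here $1\le n2^{-kM}\le n$. Since $\alpha\le\frac12$, we have $m\ge k$ whenever $\lambda\le0$ or $k\ge4$. Put $B=6A8^M$ and sum over the at most $3^k$ values of $m$. The expected number of tame $k$-sets with $\delta\le0$ is at most $(Bc)^k$. For $k\ge4$, the expected number of tame $k$-sets with $\delta\le2-\alpha$ is at most $(Bc)^kn^{2-\alpha}$.

Choose $c$ so small that $Bc\le\frac15$ and $(Bc)^L\le n^{-2}$. By Markov's inequality, the following statements all hold with probability at least $\frac34-o(1)$.
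\begin{itemize}
\item No tame set $X$ with $1\le|X|\le M_1L$ has $\delta(X)\le0$.
\item No tame set $X$ with $L\le|X|\le M_1L$ has $\delta(X)\le2-\alpha$.
\item At most $n^{2-\alpha}\log n$ pairs of vertices are edges of $G$ or lie in a tame set $X$ with $4\le|X|\le L$ and $\delta(X)\le2-\alpha$.
\end{itemize}
By Theorem \ref{structure} and the first two statements, no $W(f)$ has size between $L$ and $M_1L$. Hence $s+t-1\le|W(f)|<L$ for every added edge $f$. Applying Theorem \ref{structure} again, we see that every edge of $\widehat{G}$ is counted in the third statement, and so $\widehat{G}$ is not complete. Therefore, $p_c(n;K_{s,t})\ge cn^{-\alpha}$ for all large $n$.
\end{proof}

\section{Concluding remarks}

Theorems \ref{upper} and \ref{lower} give the order of $p_c(n;K_{s,t})$ for every unbalanced $K_{s,t}$ with $t\ge s\ge3$. In the notation of \cite{kmn}, they show that $\rho(K_{s,t})=\eta(s,t)$. They also confirm for these graphs the bound $p_c(n;H)=\mathrm{O}(n^{-1/\rho(H)})$, which is asked for there for all $H$ with $\rho(H)>1$. We have not treated $s=2$, and we have not removed the logarithmic gaps in the balanced range.

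For the three exceptional pairs, a single bounded subgraph triggers percolation, as it does for $K_{2,4}$ in \cite{bmt}. For all other pairs, our upper bound comes from a branching process, which suggests behavior closer to that of cliques in \cite{bkkp}.

\begin{question}
Let $s\ge3$ and $t>(s-2)^2+s$, with $(s,t)$ not exceptional. Is the threshold of $K_{s,t}$-bootstrap percolation sharp, and does $n^{1/\eta(s,t)}p_c(n;K_{s,t})$ converge?
\end{question}

\end{document}
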